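\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Primitivity and Topological Degree of Skew Pentagram Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
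A skew pentagram map intersects two families of diagonals of a polygon. When their lengths differ, the map is expected to be non-integrable. We prove a strong form of this for every such map. On the moduli space of closed $n$-gons, with $n$ large and prime to the greatest common divisor of the lengths, no iterate preserves a nontrivial fibration, foliation or distribution. There is no nonzero invariant rational Poisson structure on closed or twisted polygons, although Khesin-Soloviev conjectured that these maps are Hamiltonian. For maps whose diagonals are not centered at the same index, we also find the topological degree, as asked by Weinreich. It is the number of square ice configurations on a helical torus, minus $\binom{n+1}{2}+3$.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}[\cite{KS}]
Let $a<b$ and $c<d$ be four distinct integers. The \emph{skew pentagram map} $T=T_{a,b,c,d}$ takes a sequence $v\in(\PP^2)^\Z$ of points in the complex projective plane to the sequence $w$ with
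\[
w_i=\ovl{v_{i+a}v_{i+b}}\cap\ovl{v_{i+c}v_{i+d}}.
\]
Its diagonals have \emph{lengths} $p=b-a$ and $q=d-c$. As in \cite{W}, the map is \emph{truly skew} if $p\ne q$. We call a truly skew map \emph{centered} if $a+b=c+d$.
\end{defn}

\begin{defn}
A \emph{twisted $n$-gon with monodromy} $\mu\in\PGL_3$ is a sequence with $v_{j+n}=\mu v_j$ for all $j$. These form a variety $X_\mu\cong(\PP^2)^n$ on which $T$ acts. The polygon is \emph{closed} if $\mu=1$. The moduli spaces of generic closed and twisted $n$-gons up to projective equivalence are denoted $\mc C_n$ and $\mc P_n$. They have dimensions $2n-8$ and $2n$.
\end{defn}

Schwartz's pentagram map $T_{0,2,1,3}$ is completely integrable \cite{Sch,OST,Sol}. For four truly skew maps, Khesin-Soloviev found numerically that heights grow exponentially. They conjectured that such maps are not integrable, but that they still preserve a Poisson structure \cite[Conjecture 4.7 and \S5]{KS}.

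The first rigorous results are due to Weinreich \cite{W}. He restricted $T_{0,2,1,4}$ to a surface of symmetric octagons. There he showed that the first dynamical degree $\lambda_1$ is $4$, that the topological degree is $5$, and that no fibration is preserved. It follows that $\lambda_1(T)=4$ whenever $(a,b,c,d)\equiv(0,2,1,4)\pmod 8$. An invariant surface bounds degree growth from below. It cannot rule out a fibration of the whole moduli space, and it does not determine the topological degree there.

We work directly with the whole space. Call $n$ \emph{admissible} if $\gcd(n,p,q)=1$ and $n\ge n_0$, where $n_0$ is a constant depending only on $(a,b,c,d)$. Some coprimality condition is needed: if $\gcd(n,p,q,c-a)>1$, the map on closed $n$-gons is a Cartesian power up to a shift. By a \emph{distribution} we mean a saturated subsheaf of the tangent sheaf, not necessarily integrable.

\begin{thm}\label{thm_main}
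Let $T$ be truly skew, let $n$ be admissible, and let $m\ge1$.
\begin{enumerate}
\item On $\mc C_n$, the map $T^m$ preserves no distribution of rank strictly between $0$ and $2n-8$. In particular it is primitive, that is, it preserves no nontrivial rational fibration.
\item On $\mc P_n$, every nonzero distribution preserved by $T^m$ contains the tangent spaces to the level sets of the two conjugacy invariants of the monodromy.
\item On neither space does $T^m$ preserve a nonzero rational bivector field.
\end{enumerate}
\end{thm}

Thus the Hamiltonian conjecture of Khesin-Soloviev fails, for rational Poisson structures, for every truly skew map of the plane.

Our second result concerns Weinreich's request for a formula for the topological degree \cite[Question 7.10]{W}. Let $\Gamma_n$ be the graph on $\Z/n\Z$ in which $j$ is adjacent to $j\pm p$ and $j\pm q$. It is a square grid wound helically on a torus. Let $\Eul(\Gamma_n)$ be the number of its Eulerian orientations, those with two edges entering each vertex. These are the states of the square ice model.

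\begin{thm}\label{thm_degree}
Let $T$ be truly skew and not centered, and let $n$ be admissible. The topological degree of $T$ on closed $n$-gons, and on $\mc C_n$, is
\[
\Eul(\Gamma_n)-\binom{n+1}{2}-3 .
\]
\end{thm}

The degree therefore grows exponentially in $n$. For long diagonals the growth rate approaches Lieb's constant $(4/3)^{3/2}$ (Corollary \ref{cor_lieb}).

Theorem \ref{thm_main} rests on a description of the critical locus.

\begin{thm}\label{thm_ram}
Let $T$ be truly skew and let $n$ be admissible. For every $\mu$, the map $T:X_\mu\dashrightarrow X_\mu$ is dominant, its ramification divisor is reduced and irreducible, and it contracts no hypersurface.
\end{thm}

This also settles Conjecture 1.5 and the expectation in Remark 6.3 of \cite{W}.

\begin{cor}\label{cor_dd}
For $T$ truly skew and $n$ admissible, the map on $X_\mu$ is not birational and has $\lambda_1=4$. On infinite polygons, every truly skew map is non-invertible as a lattice map and has dynamical degree $4$.
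\end{cor}

The idea is to view a fiber of $T$ as a mechanism, in which each diagonal is a rod sliding through a fixed point $w_i$. Critical points of $T$ are positions where the mechanism has an infinitesimal flex, or equivalently a self-stress. Both solve linear recurrences along the polygon, and we study how they propagate through a long generic part of it.

The language of flexes and stresses comes from rigidity theory. Our Jacobian is an analogue of the pure condition of White-Whiteley \cite{WW}, and stresses describe a Gauss map, as in \cite{GHT}. Counting orientations to evaluate a multihomogeneous B\'ezout number is an idea used in \cite{BES}. Comparing an invariant foliation with the ramification divisor is a standard technique; see \cite{FP,LPRT}.

\subsection*{Outline}
Section 2 sets up flexes and stresses. Section 3 proves Theorem \ref{thm_ram} and Corollary \ref{cor_dd}. Section 4 deduces Theorem \ref{thm_main}. Section 5 proves Theorem \ref{thm_degree}.

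\section{Preliminaries}

\subsection{Conventions}
From now on $T$ is truly skew and $n$ is admissible. Put
\[
S=\{a,b,c,d\},\quad s=\max S-\min S,\quad \gamma=\gcd(p,q),\quad \kappa=(p+q)/\gamma\ge3 .
\]
The word \emph{bounded} means bounded in terms of $S$, and \emph{long} means longer than a large constant depending on $S$. The constant $n_0$ is chosen last. Genericity and transcendence degree refer to a countable algebraically closed field $\bk\subset\C$ over which $\mu$ is defined.

Let $\Gamma$ be the graph on $\Z$ with edges $e_i=(i+a,i+b)$ and $f_i=(i+c,i+d)$. These two edges are \emph{partners}, and they form the \emph{site} $i$. Each vertex $k$ has two \emph{left edges}, at sites $k-b$ and $k-d$, and two \emph{right edges}, at sites $k-a$ and $k-c$.

The components of $\Gamma$ are the residue classes modulo $\gamma$, which we call \emph{strands}. Each cut of $\Z$ into two rays is crossed by $\kappa$ edges of each strand. Since $\gcd(n,\gamma)=1$, the graph $\Gamma_n=\Gamma/n\Z$ is a single strand modulo $\gamma n$, and we picture it as a thickened cycle. A \emph{stretch} is the part of a strand in a long interval.

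We may exchange the two diagonals. We may also reflect $\Z$, which exchanges $|d-b|$ and $|c-a|$. So, when convenient, we can assume
\begin{equation}\label{eq_delta}
\delta:=d-b\ge|c-a| .
\end{equation}
Equality then holds only for centered maps, and in that case $c<a$.

\subsection{Flexes and stresses}
Work in an affine chart containing the points involved. Write $V_j=(v_j,1)$ and $W_i=(w_i,1)$, and identify a tangent vector $u_j$ with $(u_j,0)$. Brackets denote $3\times 3$ determinants. To an edge $g=(x,y)$ of site $i$ we attach the equation
\[
F_g(v,w)=[W_i,V_x,V_y]=0 .
\]
Suppose that the two diagonals at each site are defined and distinct, and let $w=T(v)$. Put $\ell_g=V_x\times V_y$, write $W_i=t_{g,x}V_x+t_{g,y}V_y$, and let $M=\partial_vF$. The matrix $\partial_wF$ is block diagonal and invertible, and $dT=-(\partial_wF)^{-1}M$.

A \emph{flex} is a solution of $Mu=0$, and a \emph{stress} is a solution of $\omega M=0$. Explicitly,
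\begin{equation}\label{eq_flex}
t_{g,x}\,\ell_g(u_x)+t_{g,y}\,\ell_g(u_y)=0\quad\text{for each edge},\qquad
\sum_{g\ni k}\omega_g\,t_{g,k}\,\ell_g=0\quad\text{for each vertex}.
\end{equation}
We call $\omega_gt_{g,k}\ell_g$ the \emph{force} of $g$ on $k$, and the second equation \emph{equilibrium} at $k$.

An edge $g=(x,y)$ is \emph{slack at $x$} if $t_{g,x}=0$, that is, if $v_y$ lies on the partner diagonal. Slackness at $y$ is defined in the same way. A vertex $k$ is \emph{left-singular} if the covectors $t_{g,k}\ell_g$ of its two left edges are dependent. This happens when one of these edges is slack at $k$, or when $v_{k-p},v_{k-q},v_k$ are collinear. If $k$ is not left-singular, then $u_k$ is determined by $u_{k-p}$ and $u_{k-q}$, and the stress on the left edges of $k$ is determined by the stress on its right edges. \emph{Right-singular} vertices are defined symmetrically.

Consider a stretch without singular vertices. A flex that vanishes on a subinterval of length $s$ vanishes on the whole stretch, and so does a stress that vanishes across one cut. Otherwise we call the flex or stress \emph{alive} on the stretch.

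On $X_\mu$ the matrix $M$ is square. Let $J=\det M$, computed in homogeneous coordinates with $W_i=\ell_{e_i}\times\ell_{f_i}$. Once we know that $J\not\equiv0$, it defines the ramification divisor $R$. Each $w_i$ has degree $1$ in each of four vertices \cite[Lemma 5.1]{W}. So $R$ has degree $4\cdot 3-3=9$ in every vertex.

We will often use the following fact. Let $N$ be a matrix of regular functions, and let $Nu=0$ and $\omega N=0$ at a generic point of a subvariety $Y$. Then
\begin{equation}\label{eq_rank}
\omega\,(\partial_\xi N)\,u=0\qquad\text{for every $\xi$ tangent to $Y$.}
\end{equation}
Indeed, the rank of $N$ is locally constant on $Y$, so $u$ extends to a local section of the kernel.

\subsection{One collinear triple}

\begin{lemma}\label{lem_triple}
Let $v$ be generic subject to the collinearity of one triple $\tau$ of vertices.
\begin{enumerate}
\item The singular vertices lie in one strand, within distance $s$ of $\tau$. At each of them, the two dependent covectors are not both zero.
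\item There is no nonzero flex or stress of finite support.
\item For any two triples $\tau,\tau'$, the number of left-singular vertices caused by $\tau$ plus the number of right-singular vertices caused by $\tau'$ is at most $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each site containing $\tau$ has exactly one slack edge. It joins a vertex of $\tau$ to the fourth vertex of the site, where it is slack. Two sites share three vertices only if $S$ is an arithmetic progression. So there is at most one slack edge, except in the \emph{progression case}. There, up to translation and scaling, $T=T_{0,3,1,2}$ and $\tau=\{0,1,2\}$. The edge $(0,3)$ is then slack at $3$, and $(-1,2)$ is slack at $-1$.

Apart from slackness, a singular vertex arises only when $\tau$ is a \emph{fan}, meaning a set $\{k,k-p,k-q\}$ or $\{k,k+p,k+q\}$. A fan lies in one strand. This proves (1).

A triple causes at most two left-singular vertices, and two only if it is a fan with a slack left edge. The same holds on the right. This gives (3) when $\kappa\ge4$. When $\kappa=3$, all fans are translates of $\{0,\gamma,2\gamma\}$ and have at most one slack edge. It cannot be both a left and a right edge of the vertex where it is slack. So (3) holds in this case too.

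Let $j\le j'$ be the first and last vertices in the support of a flex. Then $j$ is left-singular, which forces $\min\tau<j$. Likewise $\max\tau>j'$. So neither singularity comes from a fan, and two edges are slack. But in the progression case $j=3$ and $j'=-1$, a contradiction.

Now let $H$ be the graph of edges supporting a stress, and suppose that $H$ is finite and nonempty. Its first and last vertices are distinct and singular. So $\tau$ is a fan or we are in the progression case. In both cases $\tau$ has diameter at most $\max(p,q)$.

Delete the slack edges from $H$ to get $H'$. This preserves equilibrium outside $\tau$, where the forces at a vertex act along distinct lines. So every vertex of $H'$ outside $\tau$ has degree at least $3$. It follows that the first and last vertices of $H'$ lie in $\tau$. A vertex strictly between them meets no edge of $H'$ of length $\max(p,q)$, so it also lies in $\tau$. Thus all edges of $H'$ run along the line of $\tau$. A slack edge of $H$ would exert the only force transverse to this line at its endpoint in $\tau$. Hence $H=H'$, and $H$ is a triangle.

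We may now take $a=0$, $q=2p$ and $\tau=\{0,p,2p\}$. Equilibrium says that a product of three ratios $(t_{g,x}/t_{g,y})^{\pm1}$, one for each edge, is $\pm1$. The three partner edges are
\[
(c,c+2p),\qquad(c+p,c+3p),\qquad(-c,p-c).
\]
If $c\neq-p/2$, the third is disjoint from $\tau$ and has an endpoint on neither of the others. If $c=-p/2$, the first has this property. Moving that endpoint changes exactly one of the ratios, so the relation fails for generic $v$.
\end{proof}

\section{The ramification divisor}

\subsection{Generic windows}
A \emph{generic window} is a long interval $I$ such that the vertices $v_j$ within distance $3s$ of $I$ are algebraically independent. The next lemma is the main local step.

\begin{lemma}\label{lem_window}
Let $I$ be a generic window, let $w=T(v)$, and let $r\in\{1,2\}$. Let $v^\ep=v+\ep u+\cdots$ and $\omega^\ep=\omega+\cdots$ be jets modulo $\ep^{r+1}$ that satisfy
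\[
F(v^\ep,w)=0,\qquad \omega^\ep\,\partial_vF(v^\ep,w)=0
\]
on $I$. Suppose that the coefficient of $\ep^r$ in $\Omega=\omega^\ep\,\partial_wF(v^\ep,w)$ vanishes on $I$. Then $u$ and $\omega$ are not both alive on the same strand in $I$.
\end{lemma}

\begin{proof}
Assume \eqref{eq_delta}, and suppose that $u$ is alive on a strand. We show that $\omega$ is not.

\emph{Step 1: a block of free parameters.} Let $K_i$ be the field generated by the coefficients of $v^\ep$ and $\omega^\ep$ near the left end of $I$, together with the points $w_{i'}$ of the window with $i'\le i$. Since
\[
v^\ep_k=\ovl{v^\ep_{k-p}w_{k-b}}\cap\ovl{v^\ep_{k-q}w_{k-d}},
\]
the jet $v^\ep_k$ is defined over $K_{k-b}$.

For an edge $g=(x,y)$ of site $i$, put $\lambda_g=V^\ep_x\times W_i$ and write its force on $x$ as $\phi_g\lambda_g$. Here and below, forces and the coordinates $t$ are computed for the jets. The force on $y$ is then $(t_{g,y}/t_{g,x})\phi_g\lambda_g$, and
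\[
\Omega_i=\chi_{e_i}\lambda_{e_i}+\chi_{f_i}\lambda_{f_i},\qquad \chi_g=\phi_g/t_{g,x}.
\]
By equilibrium at $x$ and induction, $\phi_g$ is defined over $K_{x-\min S}$.

The vertices are independent, so $\trdeg K_i$ is twice the number of sites used, up to a bounded error. Hence all but boundedly many $w_i$ are generic over $K_{i-1}$. Choose a long block of consecutive such $i$; all indices below lie well inside it. An equation over $K_{i-1}$ satisfied by $w_i$ holds identically in $w_i$.

\emph{Step 2: the flex spreads.} Suppose that $u_{x-p}\ne0$. We claim that $u_x$ is not parallel to $\ovl{v_xw_i}$ for any nearby site $i\ne x-d$. In particular $u_x\neq0$.

It suffices to treat $i\le x-b$, because later points $w_i$ are generic over $(v_x,u_x)$. Let $g=(x-p,x)$. Since $w_{x-b}$ is generic over $(v_{x-p},u_{x-p})$, we have $\ell_g(u_{x-p})\neq0$. Slide $w_{x-b}$ along the line $\ell_g$. This fixes $v_x$ and the line $\ovl{v_xw_i}$, and changes the ratio $t_{g,x-p}/t_{g,x}$. By \eqref{eq_flex}, the vector $u_x$ moves in the direction of $\ovl{v_{x-q}v_x}$. This line does not contain $w_i$, since $i\ne x-d$ and the vertices are generic. The claim follows.

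In particular $u_x$ is transverse to both right edges of $x$, so $u_{x+p}$ and $u_{x+q}$ are nonzero. Thus $u_y\ne0$ implies $u_{y+p}\neq0$ and $u_{y+p+q}\ne0$. So $u$ is nonzero at every vertex of the strand far enough into the block.

\emph{Step 3: a pole.} Let $k=i+d$ be such a vertex, far enough that $u_{k-2p}\neq 0$. Regard $\Omega_i$ as a function of $W=W_{i+\delta}$. The quantities $\lambda_{e_i}$, $\lambda_{f_i}$, $t_{e_i,i+a}$ and $\phi_{f_i}$ are defined over $K_{i+\delta-1}$. So is $\phi_{e_i}$, unless the map is centered. In the centered case, Cramer's rule at the vertex $i+a$ expresses $\phi_{e_i}$ as a ratio of two linear forms in $W$. Finally, $v_k^\ep$ lies on $\ovl{v^\ep_{k-p}w_{i+\delta}}$, so
\[
\chi_{f_i}=\phi_{f_i}\,\frac{[V^\ep_{k-p},W,V^\ep_{i+c}]}{[V^\ep_{k-p},W,W_i]} .
\]
The coefficient of $\ep^l$ in $\chi_{e_i}$ or $\chi_{f_i}$ therefore has poles of order at most $l+1$.

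Evaluate the coefficient of $\ep^r$ in $\Omega_i$ at the point $V_{i+a}$. At $\ep=0$ this point lies on $\lambda_{e_i}$ but not on $\lambda_{f_i}$. We find that the coefficient of $\ep^r$ in $\chi_{f_i}$ has poles of order at most $r$. But along the line $\ovl{v_{k-p}w_i}$ its term of order $r+1$ is
\[
\pm\,\phi_{f_i}|_{\ep=0}\;\frac{[V_{k-p},W,V_{i+c}]\;[u_{k-p},W,W_i]^r}{[V_{k-p},W,W_i]^{r+1}} .
\]
The first bracket in the numerator is not identically zero on this line, because the vertices are generic. Neither is the second, by Step 2 with $x=k-p$. Hence $\omega_{f_i}=0$.

So $\omega$ vanishes on all edges $f_i$ along a stretch. Equilibrium then makes it vanish on the edges $e_i$ as well.
\end{proof}

\begin{cor}\label{cor_window}
Let $u$ and $\omega$ satisfy \eqref{eq_flex} in a generic window. Suppose that $\omega(\partial_\xi M)u=0$ for every variation $\xi$ of the vertices in the window. Then $u$ and $\omega$ are not both alive on the same strand.
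\end{cor}

\begin{proof}
Define $\dot\omega$ by $\dot\omega F_w+\omega F_{vw}(u,\cdot)=0$, where subscripts denote partial derivatives. For the jets $v+\ep u$ and $\omega+\ep\dot\omega$, this says that the coefficient of $\ep$ in $\Omega$ is zero. Since $F_w\,dT\xi=-M\xi$,
\[
\omega(\partial_\xi M)u=\omega F_{vv}(u,\xi)+\omega F_{vw}(u,dT\xi)=\omega F_{vv}(u,\xi)+\dot\omega M\xi .
\]
The right side is the coefficient of $\ep$ in the equilibrium equation. Apply Lemma \ref{lem_window} with $r=1$.
\end{proof}

\subsection{Irreducibility}
Fix indices $j,j'$ at distance at least $n/8$ in $\Z/n\Z$. Choose two lines $\Lambda,\Lambda'$ and the $n-2$ other vertices, all generic and independent. Letting $(v_j,v_{j'})$ range over $\Lambda\times\Lambda'$ gives a surface in $X_\mu$.

\begin{prop}\label{prop_slice}
At no point $v$ of this surface are there a nonzero flex $u$ and a nonzero stress $\omega$ with $\omega(\partial_\xi M)u=0$ for all $\xi$.
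\end{prop}

\begin{proof}
Consider triples of bounded diameter. At most one containing $j$ is collinear, at most one containing $j'$ is, and no others are. Near each collinear triple the polygon is as in Lemma \ref{lem_triple}. So the singular vertices form at most two bounded clusters on the cycle $\Gamma_n$. They cut it into at most two arcs, each of which passes through a generic window.

Suppose that $u$ and $\omega$ exist. By Lemma \ref{lem_triple}(2), each is alive on some arc. By Corollary \ref{cor_window}, they are not alive on the same arc. So there are two arcs $\alpha,\beta$, with $u$ alive on $\alpha$ and zero on $\beta$. Moreover, $v$ is a generic point of the locus $Y$ where two given triples are collinear.

Choose a run $C$ of $2s$ consecutive vertices in the middle of $\beta$. It contains $2|C|-\kappa$ edges. Delete from $M$ the columns of these vertices and the rows of these edges. The resulting matrix $M'$ has $\kappa$ more rows than columns, and $M'u=0$. So its left kernel has dimension at least $\kappa+1$.

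Choose a generic window along $\alpha$ that avoids $C$ modulo $n$. Every variation of the vertices in this window is tangent to $Y$. By \eqref{eq_rank} and Corollary \ref{cor_window}, every $\omega'$ in the left kernel of $M'$ vanishes on $\alpha$.

Now solve the equilibrium equations outward from $\alpha$ until they reach $C$. Going left, each left-singular vertex adds at most one parameter. Going right, each right-singular vertex does. By Lemma \ref{lem_triple}(3), the left kernel has dimension at most $\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ram}]
If $J\equiv0$, then \eqref{eq_rank} with $Y=X_\mu$ contradicts Proposition \ref{prop_slice}. So $T$ is dominant.

Suppose that $J=J_1J_2$ with both factors nonconstant and defined over $\bk$. Every vertex occurs in at least one factor. So there are $j,j'$ at distance at least $n/8$ such that $J_1$ involves $v_j$ and $J_2$ involves $v_{j'}$. On $\Lambda\times\Lambda'\cong\PP^1\times\PP^1$ the two factors then have a common zero $v$. At this point $J=0$ and $dJ=0$.

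If $M$ has corank $1$ at $v$, then $dJ(\xi)$ is a nonzero multiple of $\omega(\partial_\xi M)u$, where $u$ and $\omega$ span the two kernels. This contradicts Proposition \ref{prop_slice}.

Suppose that the corank is at least $2$. The lines $\Lambda,\Lambda'$ have transcendence degree at most $2$ over $v$, so $\trdeg\bk(v)\ge2n-2$. By \eqref{eq_rank}, the bilinear forms $(\omega,u)\mapsto\omega(\partial_\xi M)u$ on the two kernels span a space of dimension at most $2$. Two bilinear forms on a product of two positive-dimensional projective spaces have a common zero. This again contradicts Proposition \ref{prop_slice}. Hence $R$ is reduced and irreducible.

Only $R$ can be contracted. Suppose that it is, and let $v$ be a generic point of $R$. Then $M$ has corank $1$ at $v$, since $dJ\ne0$. Any $n-1$ vertices of $v$ are independent, so its flex and stress are alive everywhere. The image of $R$ has codimension exactly $2$, and the fiber through $v$ is a smooth curve $v^\ep$ in $R$.

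Choose a nonvanishing family of stresses $\omega^\ep$ along this curve. The covector $\Omega^\ep$ annihilates the image of $dT$ at $v^\ep$. So it lies in the two-dimensional conormal space of $T(R)$ at $w$. After rescaling $\omega^\ep$ we have
\[
\Omega^\ep=\Omega_0+h(\ep)\,\Omega_1,\qquad h(0)=0 .
\]
If $h'(0)=0$, this contradicts Lemma \ref{lem_window} with $r=1$. Otherwise we may take $h$ as the parameter, which contradicts the lemma with $r=2$.
\end{proof}

Since $R$ is reduced and not contracted, $T$ has the local form
\begin{equation}\label{eq_fold}
(z_1,z_2,\dots,z_{2n})\longmapsto(z_1^2,z_2,\dots,z_{2n})
\end{equation}
near a general point of $R$. For a divisor class $D$, let $\deg_jD$ be its degree in the vertex $v_j$, and put $|D|=\sum_j\deg_jD$. Then $|T^*D|=4|D|$.

\begin{proof}[Proof of Corollary \ref{cor_dd}]
By \eqref{eq_fold}, the topological degree is at least $2$. No hypersurface is mapped into the indeterminacy locus, so $(T^m)^*=(T^*)^m$ on divisor classes \cite[Proposition 1.4]{R}. Thus $\lambda_1=4$.

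The dynamical degree of the lattice map is at least that of its restriction to closed $n$-gons, and it is at most $4$ \cite[Lemma 3.12 and Proposition 5.2]{W}. An inverse lattice map would induce a rational inverse on closed $n$-gons for all large $n$, which is impossible.
\end{proof}

\section{Invariant structures}

We treat closed and twisted polygons together. Let $B$ be either the trivial subgroup or the diagonal torus of $\PGL_3$, and let $G$ be its centralizer. Put
\[
\mc X=\bigcup_{\mu\in B}X_\mu\cong(\PP^2)^n\times B .
\]
The map $T$ acts on $\mc X$ and commutes with $G$. By Theorem \ref{thm_ram}, its ramification divisor, again denoted $R$, is reduced, irreducible and not contracted. Let $E_j$ be the bundle of vectors that move only $v_j$, and put $E_U=\bigoplus_{j\in U}E_j$.

\subsection{Distributions}

\begin{lemma}\label{lem_tangent}
Let $\mc F$ be a distribution on $\mc X$ that is tangent to $R$ and satisfies $|c_1(\mc F)|\ge0$. Then $\mc F$ is tangent to the orbits of $G$.
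\end{lemma}

\begin{proof}
For an edge $g=(x,y)$, let $\Sigma_g=\{v_x=v_y\}$. The homogeneous vector $W_i$ of its site vanishes on $\Sigma_g$, and so do both rows of $M$ at that site. Since $R$ is reduced, $\Sigma_g$ is an irreducible component of its singular locus. The local flow of a section of $\mc F$ preserves $R$. So every section of $\mc F$ that is regular at a general point of $\Sigma_g$ is tangent to $\Sigma_g$.

Let $U$ be a single vertex or the two ends of an edge. Use as coordinates $\mu$ and $n$ consecutive vertices that include $U$ and its neighbors. Let $K$ be the field generated by the coordinates outside $U$. Call a tensor field \emph{$U$-regular} if it is regular on $(\PP^2_K)^U$.

The component of a $U$-regular vector field at $y\in U$ is given by an element of $\mathfrak{sl}_3(K)$. Its other components do not depend on the vertices in $U$. Tangency to the loci $\Sigma_g$ therefore gives the following.
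\begin{itemize}
\item[$(*)$] A $U$-regular section of $\mc F$ agrees, on $U$ and all its neighbors, with a single element of $\mathfrak{sl}_3(K)$.
\end{itemize}
The set $U$ has at least four neighbors, in general position. So a $U$-regular section of $\mc F\cap E_U$ is zero.

Let $r$ be the rank of $\mc F$, and let $\pi$ be the global $r$-vector field with values in $(\det\mc F)^{-1}$ that defines $\mc F$. Let $k$ be the rank of $\mc F\cap E_U$. Contracting $\pi$ with the differentials of $r-k$ suitable elements of $K$ gives a nonzero multiple of a generator of $\bigwedge^k(\mc F\cap E_U)$.

First let $U=\{j\}$ with $\deg_jc_1(\mc F)\ge0$. After multiplying by a polynomial of that degree in $v_j$, the contraction is $U$-regular. So $k\ne1$. Also $k\neq2$, since $E_j$ has nonzero $U$-regular sections. Thus $k=0$, and the contraction is a nonzero section of $\mc O(-\deg_jc_1(\mc F))$ on $\PP^2_K$. This forces $\deg_jc_1(\mc F)=0$.

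So no degree of $c_1(\mc F)$ is positive, and by hypothesis all are zero. Hence $\pi$ is an ordinary global $r$-vector field.

Whenever $k=0$, there are $r$ elements of $K$ whose differentials are independent on $\mc F$. Contracting $\pi$ with $r-1$ of them at a time gives a $U$-regular basis of $\mc F$ at the generic point. By $(*)$, every vector $\xi\in\mc F$ at a general point therefore agrees, on $j$ and its four neighbors, with a unique $Z_j\in\mathfrak{sl}_3$.

Now let $U=\{x,y\}$ be an edge. For $\xi\in\mc F\cap E_U$, the element $Z_y$ fixes the three neighbors of $y$ other than $x$. Such elements form a two-dimensional algebra defined over $K$. If $k=2$, this whole algebra acting on $U$ lies in $\mc F$, which gives a nonzero $U$-regular section of $\mc F\cap E_U$. The case $k=1$ is excluded as before. So $k=0$, and $(*)$ gives $Z_x=Z_y$ for every $\xi\in\mc F$.

Thus $Z_j$ is constant on each strand. Let $\eta=\dot\mu\mu^{-1}$ be the component of $\xi$ along $B$. Differentiating $v_{j+n}=\mu v_j$ gives $Z_{j+n}=\Ad_\mu Z_j+\eta$, and hence
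\[
Z_j=Z_{j+\gamma n}=\Ad_\mu^{\gamma}Z_j+\gamma\eta .
\]
If $B$ is the torus and $\mu$ is general, then $\eta=0$ and $Z_j$ is diagonal. For either choice of $B$ we get $Z_{j+n}=Z_j$. Since $\gcd(n,\gamma)=1$, all $Z_j$ equal one element of the Lie algebra of $G$.
\end{proof}

\begin{prop}\label{prop_dist}
A distribution $\mc F$ on $\mc X$ preserved by $T^m$ either contains every $E_j$ or is tangent to the orbits of $G$.
\end{prop}

\begin{proof}
Let $\mc F_l$ be the pullback of $\mc F$ by $T^l$, and let $\mc N_l$ be the quotient of the tangent sheaf by $\mc F_l$. These sequences are periodic. Both alternatives are stable under pullback, so it suffices to prove the statement for one $\mc F_l$.

No hypersurface is contracted. So, outside a set of codimension $2$, the differential $dT$ induces maps of vector bundles
\[
\mc F_{l+1}\to T^*\mc F_l,\qquad \mc N_{l+1}\to T^*\mc N_l .
\]
The divisors of their determinants are effective and add up to $R$. As $R$ is reduced and irreducible, one of the two is zero. We also get $|c_1(\mc F_{l+1})|\le4|c_1(\mc F_l)|$, so $|c_1(\mc F_l)|\ge0$ for all $l$ by periodicity.

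Suppose that the second divisor is zero for every $l$. Then $|c_1(\mc N_l)|=0$ by periodicity. On a general line in the $j$-th factor, $\mc N_l$ is globally generated, so it has nonnegative degree. Hence all these degrees are zero and $\mc N_l$ is trivial on each such line. But $E_j$ restricts to $\mc O(2)\oplus\mc O(1)$, so it maps to zero in $\mc N_l$.

Otherwise the first divisor is zero for some $l$. In the coordinates \eqref{eq_fold}, the distribution $\mc F_{l+1}$ is invariant under $z_1\mapsto-z_1$. At a general point of $R$ it does not contain $\ker dT$, which is the $(-1)$-eigenline of this involution. So it is tangent to $R$, and Lemma \ref{lem_tangent} applies.
\end{proof}

\subsection{Poisson structures}

\begin{lemma}\label{lem_volume}
No nonzero rational form of top degree on $X_\mu$ is invariant under $T^m$.
\end{lemma}

\begin{proof}
Let $\nu$ be such a form, with divisor of zeros $D_0$ and divisor of poles $D_\infty$. The divisor $D_0-D_\infty$ equals $(T^m)^*D_0-(T^m)^*D_\infty$ plus an effective divisor. The two pullbacks have no common component, because no hypersurface is contracted. So $D_0\ge(T^m)^*D_0$, and comparing degrees gives $D_0=0$.

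Then $D_\infty$ has degree $3$ in each vertex, so it does not contain $R$. Thus $\nu$ has order $0$ along $R$. But by \eqref{eq_fold}, the pullback of any nonzero top form by $T$ has odd order along $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For the two choices of $B$, the rational quotient $\mc X/G$ is $\mc C_n$ or a generically finite cover of $\mc P_n$. A nonzero invariant distribution on the moduli space pulls back to an invariant distribution on $\mc X$ that is not tangent to the orbits. Proposition \ref{prop_dist} gives (1) and (2).

Let $\pi$ be a nonzero invariant bivector field on $\mc C_n$. Its image is an invariant distribution, so $\pi$ is nondegenerate. Lift its top exterior power to $\mc X$ and wedge it with the vector fields of a basis of the Lie algebra of $G$. The result is an invariant polyvector field of top degree. Its dual contradicts Lemma \ref{lem_volume}.

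Finally let $\pi\neq0$ be an invariant bivector field on $\mc P_n$. If $h$ is a conjugacy invariant of the monodromy, then $\pi(dh,\cdot)$ is an invariant vector field, so it vanishes by (2). Hence $\pi$ is tangent to the level sets of the monodromy invariants. By (2) again, it is nondegenerate on a general level set. The preceding construction gives an invariant top form on a general $X_\mu$, which is impossible.
\end{proof}

\section{The topological degree}

In this section $\mu=1$ and $T$ is not centered. Fix a closed $n$-gon $w$ with algebraically independent coordinates. In particular, no three of its vertices are collinear. Let $\mc Z\subset(\PP^2)^n$ be the scheme defined by the $2n$ equations $F_g(v,w)=0$. It contains the plane $\Delta$ of constant polygons. We show that its other points are exactly the preimages of $w$, and that it is smooth along $\Delta$.

\subsection{Nonconstant solutions}
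For $A\subset\Z/n\Z$, let $\beta(A)$ be the number of sites having an edge with exactly one endpoint in $A$.

\begin{lemma}\label{lem_iso}
If $A$ is nonempty and proper, then $\beta(A)\ge4$. Equality holds only if $A$ or its complement is a single vertex.
\end{lemma}

\begin{proof}
Suppose that $\beta(A)\le4$. In $\mathbb F_2[z]/(z^n-1)$, put
\[
\alpha=\sum_{j\in A}z^{-j},\qquad P=(z^a+z^b)\alpha,\qquad Q=(z^c+z^d)\alpha .
\]
The terms of $P$ and $Q$ record the edges $e_i$ and $f_i$ that leave $A$. Each has an even number of terms, and together they involve $\beta(A)$ monomials. If $P=0$, then $Q$ is invariant under multiplication by $z^p$ and is nonzero by connectedness. It would then have at least $n/p$ terms. So $P\ne0$, and likewise $Q\neq0$.

Cutting the cycle at a long gap, we may regard $P$ and $Q$ as Laurent polynomials with
\begin{equation}\label{eq_PQ}
(z^c+z^d)P=(z^a+z^b)Q .
\end{equation}
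Their lowest exponents differ, and so do their highest exponents. In particular they cannot both have four terms.

Suppose that both are binomials, with gaps $r$ and $r'$ between their exponents. Then $(1+z^q)(1+z^r)=(1+z^p)(1+z^{r'})$. As $p\ne q$, this forces $r=p$ and $r'=q$. So $A$ has the same boundary edges as a single vertex, and the lemma holds.

Otherwise we may assume that $Q$ has four terms and $P$ consists of the middle two. Then $\delta=d-b$ and $\delta'=a-c$ are positive. After multiplying by a monomial, $P=z^a+z^{b+t}$ and $Q=z^c+P+z^{d+t}$ for some $t$. Equation \eqref{eq_PQ} becomes
\[
z^{-\delta'}+z^{-p}+1+z^{\delta}=z^t\,(z^{-\delta'}+1+z^{\delta}+z^{p}) .
\]
If terms cancel, they cancel on both sides, and $\delta=\delta'=p$. If not, summing the exponents gives $t=-p/2$. Comparing the two middle terms then gives $\delta=\delta'=p/2$. In both cases $T$ is centered, a contradiction.
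\end{proof}

\begin{prop}\label{prop_nonconst}
Every point $v$ of $\mc Z\smallsetminus\Delta$ is a generic point of $(\PP^2)^n$.
\end{prop}

\begin{proof}
Partition $\Z/n\Z$ into \emph{classes} on which $v$ takes the same value. A \emph{constraint} is a pair $(i,\ell)$, where $\ell$ is the line spanned by an edge of site $i$ with distinct endpoints. It \emph{meets} the classes of the endpoints of all such edges of site $i$ on $\ell$. Let $N$ be the number of constraints. Given $v$, each constraint is one condition on its point $w_i$. Since $w$ is generic,
\begin{equation}\label{eq_N}
\trdeg\bk(v)\ge N .
\end{equation}
A line occurs in at most two constraints, since it contains at most two of the $w_i$.

Order the classes arbitrarily. Let $D(A)$ be the number of constraints meeting the class $A$. Let $D'(A)$ be the number of those that also meet at least two earlier classes. Then $D(A)\ge\beta(A)\ge4$, and $\sum_A(D(A)-D'(A))=2N$.

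Let $\sigma(A)$ be the transcendence degree of the point $v_A$ over the points of the earlier classes. If $D'(A)=0$, then $\sigma(A)\le2$. If $D'(A)\in\{1,2\}$, then $v_A$ lies on a known line and $\sigma(A)\le1$. If $D'(A)\ge3$, it lies on two distinct known lines and $\sigma(A)=0$. In every case
\begin{equation}\label{eq_sigma}
\sigma(A)\le\tfrac12\,(D(A)-D'(A)) .
\end{equation}
Summing and using \eqref{eq_N}, we see that equality holds for every class and every ordering.

Placing $A$ first gives $D(A)=4$. By Lemma \ref{lem_iso}, each class is a single vertex or the complement of one. The second possibility would put four points $w_i$ on a line. So the vertices of $v$ are distinct.

Suppose that the two edges of some site span the same line. Place three of its vertices first. The third has $D'=1$, because two sites share three vertices only for the progression, which is centered. Then \eqref{eq_sigma} is strict, a contradiction. So $N=2n$, and $v$ is generic by \eqref{eq_N}.
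\end{proof}

\subsection{Constant solutions}
Consider the point $(o,\dots,o)\in\Delta$. Choose affine coordinates over $\bk$ in which $o$, the points $w_i$, and the slopes $\theta_i$ of the lines $\ovl{ow_i}$ are finite. A tangent vector to $\mc Z$ at this point is a sequence $u$ in $\C^2$ with
\begin{equation}\label{eq_dir}
u_y-u_x=\rho_g\,(1,\theta_i)\quad\text{for some }\rho_g\in\C,
\end{equation}
for each edge $g=(x,y)$ of site $i$. If $o=w_{i_0}$, the two equations at site $i_0$ are deleted.

A stress of this linear system is a function $\omega$ on the edges such that, at each vertex, the sums of $\omega_g(1,\theta_i)$ over the left and the right edges agree. A vertex is now left-singular if its left edges have equal slopes or one of them is deleted, and similarly on the right. A solution $u$ is \emph{alive} on a stretch without singular vertices if it is not constant there. Put
\[
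\Omega_i=\omega_{e_i}\rho_{e_i}+\omega_{f_i}\rho_{f_i}.
\]
Up to sign, this is the expression in \eqref{eq_rank} for the variation of $\theta_i$.

\begin{lemma}\label{lem_dirwindow}
Consider a long interval without singular vertices, in which the slopes are independent up to at most two relations. If $\Omega=0$ on this interval, then $u$ and $\omega$ are not both alive on the same strand.
\end{lemma}

\begin{proof}
Assume \eqref{eq_delta}, which is now strict. As in Lemma \ref{lem_window}, let $K_i$ be generated by the initial data and the slopes up to $\theta_i$. Pass to a long block in which each $\theta_i$ is transcendental over $K_{i-1}$. The vector $u_k$ is defined over $K_{k-b}$, and the stresses on the right edges of $k$ are defined over $K_{k-\min S}$.

Let $k-b$ lie in the block. Call $k$ \emph{new} if $u_k\ne u_{k-p}$, \emph{flat} if $u_k=u_{k-p}=u_{k-q}$, and \emph{exceptional} otherwise. If $k$ is new, then varying $\theta_{k-b}$ moves $u_k$ along a line of slope $\theta_{k-d}$.

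Let the \emph{origin} $k^*$ of $k$ be the last new vertex among $k,k-p,k-2p,\dots$, or $-\infty$ if there is none. Vertices with equal values of $u$ have equal origins. It follows that if $x$ is new, then $x+p$ is not flat. If $x$ and $x+p$ are both new, then $x+q$ is not flat.

We claim that only boundedly many vertices are exceptional. Let $k=i+d$ be exceptional, with $i$ in the block. Then $u_{k-p}-u_{k-q}$ is nonzero and has slope $\theta_i$. So the origins of $k-p$ and $k-q$ are distinct. Let $x$ be the larger origin, and let $u'$ be the value belonging to the smaller one.

Varying $\theta_{x-b}$ fixes $u'$ and moves $u_x$ with slope $\theta_{x-d}\ne\theta_i$. Since $u_x-u'$ has slope $\theta_i$ identically, we must have $x-b=i$. Then $u'-u_{i+a}$ is parallel to $(1,\theta_i)$ and defined over $K_{i-1}$. So $u'=u_{i+a}$.

Discard the at most $p$ values of $k$ for which $i+b$ is the first new vertex in its class modulo $p$. For the remaining $k$, the origin of $i+a$ is finite, so $k-p\equiv k-q\equiv i+a\pmod p$. Thus $q$ is a proper multiple of $p$, and
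\[
k^*=(k-p)^*=k-\delta,\qquad (i+c)^*=(i+a)^* .
\]
The second equation gives $c\le a-p$, so $\delta>p$. The vertex $x+p$ then has origin $x$ and is not flat, so it is exceptional. Its origin is not $(x+p)-\delta$, so it is one of the discarded vertices. This proves the claim.

Take a stretch with no exceptional vertices on which $u$ is alive. Its vertices cannot all be flat along a long run, so there is a new vertex near its start. If $x$ is new, so are $x+p$ and $x+q$. Hence all vertices far enough along the stretch are new.

For such a vertex $k=i+d$, the number $\rho_{f_i}$ is transcendental over $K_{i+\delta-1}$. On the other hand, $\omega_{e_i}$, $\omega_{f_i}$ and $\rho_{e_i}$ lie in this field. So $\Omega_i=0$ forces $\omega_{f_i}=0$. Equilibrium now shows that $\omega$ is not alive.
\end{proof}

\begin{prop}\label{prop_const}
For every $o\in\PP^2$, all solutions of \eqref{eq_dir} are constant.
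\end{prop}

\begin{proof}
If $o=w_{i_0}$, the other $n-1$ slopes are independent, and the singular vertices are the ends of the two deleted edges. Otherwise $\trdeg\bk(\theta)\ge n-2$, and no three slopes are equal. So at most two pairs of slopes coincide. Since $|d-b|\neq|c-a|$, each coincidence makes at most one vertex singular. Suppose that $u$ is a nonconstant solution.

\emph{Step 1: $u$ is alive on some stretch.} If not, then $u$ is constant on each arc between bounded clusters of singular vertices. Any cluster where $u$ is nonconstant contains both a left-singular and a right-singular vertex.

First suppose that there are two deleted edges lying in different clusters. Near one of them, say $(x,y)$, the solution takes one value at all vertices before $y$ and one value at all vertices after $x$. At least two other edges of the strand cross the cut just after $x$, and they have distinct slopes. So the two values agree, and $u$ is constant.

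In the remaining cases $u$ is nonconstant in only one cluster. After subtracting a constant, it has bounded support, with first vertex $j$ and last vertex $j'$. Here $j$ is left-singular and $j'$ is right-singular, and $j$ is the only left-singular vertex in $[j,j']$.

For this step only, reflect if necessary so that the longer edge of each site $i$ starts at $i+\min S$. Let $L=\max(p,q)$, and scale $u_j$ to have first coordinate $1$. For $j\le k\le j'$, the vector $u_k$ is then a function of the nearby slopes $\theta_i$ with $i\le k-\min(b,d)$. The edge $(k,k+L)$ is not deleted. Its slope $\theta_{k-\min S}$ is independent of those slopes, except possibly when $k=j'$ and there are no deleted edges. Apart from this exception, $u_k\ne0$ implies $u_{k+L}\neq0$.

If there are deleted edges, this is absurd for $k=j'$. If there are none, the support lies in one class modulo $L$. Then $u$ vanishes at $j-L$ and at $j\pm\min(p,q)$. So three slopes at $j$ coincide, a contradiction.

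\emph{Step 2: a stress.} Let $Y$ be the Zariski closure of $\theta$ over $\bk$. By \eqref{eq_rank}, the covector $\Omega$ of every stress is conormal to $Y$. The solution space has dimension at least $3$. If no edges are deleted, the stresses therefore form a space of dimension at least $3$, while $Y$ has codimension at most $2$. If two edges are deleted, there is a nonzero stress and $Y$ has codimension $0$. In both cases some nonzero stress has $\Omega=0$.

If no edges are deleted and there are no singular vertices of one of the two kinds, this stress is alive on every stretch. Indeed, if it vanished across a cut, we could solve for it around the cycle in one direction and get zero. The same is true if edges are deleted: extended by zero, it is a stress of the full system with a generic slope at $i_0$. This contradicts Step 1 and Lemma \ref{lem_dirwindow}.

There remains the case of one left-singular and one right-singular vertex. Then $Y$ is defined by the two coincidences. So every stress has $\Omega_i=0$ outside four sites. By Lemma \ref{lem_dirwindow}, every stress vanishes on the stretch from Step 1. Solving to the right around the cycle, we meet only one right-singular vertex. So the stresses form a space of dimension at most $1$, a contradiction.
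\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem \ref{thm_degree}]
By Theorem \ref{thm_ram} and Proposition \ref{prop_nonconst}, the scheme $\mc Z\smallsetminus\Delta$ consists of $\deg_{\rm top}T$ reduced points. By Proposition \ref{prop_const}, the tangent space to $\mc Z$ has dimension $2$ at each point of $\Delta$. So $\Delta$ is a smooth connected component of $\mc Z$.

Let $h_j$ be the hyperplane class of the $j$-th factor. The equation of the edge $(x,y)$ has class $h_x+h_y$. The intersection number of the $2n$ equations is the coefficient of $\prod_jh_j^2$ in $\prod_{(x,y)}(h_x+h_y)$. Choosing a term from each factor orients the edges, so this coefficient is $\Eul(\Gamma_n)$.

We use the excess intersection formula \cite[Proposition 9.1.1]{F}. If a smooth variety $\Delta$ is a connected component of the intersection of divisors $D_1,\dots,D_e$ in a smooth $e$-fold, it contributes
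\[
\int_\Delta\prod_l(1+D_l)\cdot c(N_\Delta)^{-1},
\]
where $N_\Delta$ is its normal bundle. Here $\Delta\cong\PP^2$, and $N_\Delta$ is a sum of $n-1$ copies of its tangent bundle. The contribution is the coefficient of $h^2$ in $(1+2h)^{2n}(1+h)^{-3(n-1)}$, which is
\[
4n(2n-1)-12n(n-1)+\tfrac32(n-1)(3n-2)=\binom{n+1}2+3 .
\]
Subtracting gives the formula. The degree on $\mc C_n$ is the same, since $T$ commutes with the generically free action of $\PGL_3$.
\end{proof}

\begin{example}
Take $T_{0,1,2,4}$, so that $(p,q)=(1,2)$. In an Eulerian orientation, the number of edges pointing backward across a cut does not depend on the cut. The values $0$ and $3$ give one orientation each. For the values $1$ and $2$, the edges in the minority direction form a path winding once around the cycle in steps of $1$ and $2$. Such paths are counted by the Lucas number $L_n$. So for large $n$ the topological degree is $2L_n-1-\binom{n+1}2$.
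\end{example}

\begin{cor}\label{cor_lieb}
For non-centered maps and admissible $n$, the topological degree on closed $n$-gons is at least $(3/2)^n-\binom{n+1}2-3$. Along any sequence of such maps and admissible $n\ge(p+q)^2$ with $\kappa\to\infty$,
\[
(\deg_{\rm top}T)^{1/n}\longrightarrow(4/3)^{3/2}.
\]
\end{cor}

\begin{proof}
A $4$-regular graph on $n$ vertices has at least $(3/2)^n$ Eulerian orientations \cite{Schr}. For the limit, note that a nontrivial relation $xp+yq\equiv0\pmod n$ has $|x|+|y|\ge\kappa$. So the graphs $\Gamma_n$ converge locally to the square grid, in the sense of Benjamini-Schramm. The quantity $\frac1n\log\Eul$ converges along every locally convergent sequence of Eulerian graphs of bounded degree \cite{BBC}. For large square tori its limit is $\frac32\log\frac43$ \cite{L}. Interleaving the two sequences gives the result.
\end{proof}

\begin{remark}
Weinreich's symmetric octagons are twisted $2$-gons for $T_{0,2,1,4}$. They lie outside the range of our theorems, but they provide a check on the count. The graph has two vertices, two loops and a double edge, so the B\'ezout number is $8$. The constant solutions are the $3$ fixed points of the monodromy. The difference is $5$, as found by computer in \cite[Lemma 7.8]{W}.
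\end{remark}

\begin{remark}
We do not claim Theorem \ref{thm_degree} for centered maps, and its proof does not extend to them. Lemma \ref{lem_iso} fails for $T_{0,3,1,2}$ and a pair of consecutive vertices. Moreover, for any centered map and any solution of \eqref{eq_dir}, setting $\omega_{e_i}=\rho_{f_i}$ and $\omega_{f_i}=-\rho_{e_i}$ gives a stress with $\Omega=0$. Theorems \ref{thm_main} and \ref{thm_ram} do include the centered maps.
\end{remark}

\begin{question}
What is the topological degree of a centered map? For non-centered maps, the first and last dynamical degrees on closed $n$-gons are now known. Are the intermediate ones also given by a lattice model?
\end{question}

\begin{thebibliography}{LPRT}

\bibitem[BBC]{BBC} F. Bencs, M. Borb\'enyi and P. Csikv\'ari, \emph{Number of Eulerian orientations for Benjamini--Schramm convergent graph sequences}, arXiv:2409.18012.

\bibitem[BES]{BES} E. Bartzos, I. Z. Emiris and J. Schicho, \emph{On the multihomogeneous B\'ezout bound on the number of embeddings of minimally rigid graphs}, arXiv:2005.14485.

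\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[FP]{FP} C. Favre and J. V. Pereira, \emph{Foliations invariant by rational maps}, Math. Z. 268 (2011), 753--770.

\bibitem[GHT]{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, \emph{Characterizing generic global rigidity}, Amer. J. Math. 132 (2010), 897--939.

\bibitem[KS]{KS} B. Khesin and F. Soloviev, \emph{Non-integrability vs. integrability in pentagram maps}, J. Geom. Phys. 87 (2015), 275--285.

\bibitem[L]{L} E. H. Lieb, \emph{Residual entropy of square ice}, Phys. Rev. 162 (1967), 162--172.

\bibitem[LPRT]{LPRT} F. Lo Bianco, J. V. Pereira, E. Rousseau and F. Touzet, \emph{Rational endomorphisms of codimension one holomorphic foliations}, arXiv:2007.12541.

\bibitem[OST]{OST} V. Ovsienko, R. Schwartz and S. Tabachnikov, \emph{The pentagram map: a discrete integrable system}, Comm. Math. Phys. 299 (2010), 409--446.

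\bibitem[R]{R} R. K. W. Roeder, \emph{The action on cohomology by compositions of rational maps}, Math. Res. Lett. 22 (2015), 605--632.

\bibitem[Schr]{Schr} A. Schrijver, \emph{Bounds on the number of Eulerian orientations}, Combinatorica 3 (1983), 375--380.

\bibitem[Schw]{Sch} R. Schwartz, \emph{The pentagram map}, Experiment. Math. 1 (1992), 71--81.

\bibitem[Sol]{Sol} F. Soloviev, \emph{Integrability of the pentagram map}, Duke Math. J. 162 (2013), 2815--2853.

\bibitem[W]{W} M. Weinreich, \emph{Degree growth of skew pentagram maps}, arXiv:2512.10062.

\bibitem[WW]{WW} N. White and W. Whiteley, \emph{The algebraic geometry of stresses in frameworks}, SIAM J. Algebraic Discrete Methods 4 (1983), 481--511.

\end{thebibliography}

\end{document}
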